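# Complete Profile Likelihood Scans of Fine-Tuned Parameter Spaces at Logarithmic Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scans of supersymmetric models tend to miss thin regions of high likelihood, and this distorts the confidence regions drawn from them. Genetic Algorithms, differential evolution and retuned nested sampling reduce the problem, but give no guarantee that such regions have been found. We construct an evolutionary scanner that gives one. We consider likelihoods in $d$ parameters that vary on a scale $w$ near unknown smooth hypersurfaces, such as resonances and boundaries of the physical region, of which at most $k$ meet transversally at any point. The scanner is told only on which side of each hypersurface a trial point lies. It finds the best fit and maps all confidence regions to resolution $\eta$ in $O(\eta^{-d}\ln^k(1/w))$ evaluations. This is optimal up to a constant, even among scanners that know the hypersurfaces exactly. Any scanner guided by the likelihood alone needs $\Omega(\eta^{-d}w^{-k})$ evaluations in the worst case. When all the hypersurfaces bound the physical region, we attain the logarithmic cost from the likelihood alone. The results are theorems under stated assumptions; no numerical fit is reported.

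## 1 Introduction

In the Constrained Minimal Supersymmetric Standard Model (CMSSM), agreement with the dark matter relic density usually requires a near-coincidence. The stau may be almost degenerate with the neutralino, the annihilation may be resonant [1], or electroweak symmetry breaking may be close to failing. Each mechanism operates in a thin strip, often at the edge of the allowed parameter space [2]. A Bayesian analysis weights a strip by its volume. A profile likelihood does not, so one missed strip can change the best fit and every contour.

Akrami, Scott, Edsjö, Conrad and Bergström [3] demonstrated this with a Genetic Algorithm (GA). They reached $\chi^2=9.35$, where MultiNest with flat priors had given $13.51$. They also identified three difficulties. Only one of their ten runs found the best fit, the light Higgs funnel was barely mapped, and no criterion indicated when to stop.

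Feroz et al. [4] then obtained $\chi^2=9.26$ and fuller contours by retuning MultiNest. Later tools use differential evolution [5], simulated annealing [6] and emulation [7]. The evidence for their reliability is empirical. Recent analyses of nested sampling quantify the loss of modes and bound the missed posterior mass, the latter assuming that the likelihood is not elevated in the missed region [8]. For a profile likelihood, that is the case of interest.

Guarantees do exist in optimisation theory. Branch-and-bound methods certify the optimum of a Lipschitz function [9], and Bachoc, Cesari and Gerchinovitz [10] determined their optimal cost up to a logarithm. Zheng et al. [11] obtained minimax rates for mapping near-optimal regions from noisy evaluations. These results measure smoothness in a metric known in advance. A strip of width $w$ gives a Euclidean Lipschitz constant of order $1/w$, and hence a worst-case cost of order $(\eta w)^{-d}$.

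In this paper we show that a scanner can learn the appropriate metric from one bit per hypersurface per evaluation, at no cost beyond a constant factor. The dependence on $w$ then falls from a power to a power of a logarithm. The scanner has a stopping rule, and we prove matching lower bounds.

Several ingredients are borrowed. Bisection has been used to locate unknown singularities [12] and multidimensional roots [13], graded meshes to resolve layers at known positions [14], and special genetic operators to search along constraint boundaries [15]. Our selection rule is that of Refs. [9, 10], and our instance-wise lower bound adapts the perturbation argument of Ref. [10]. What we believe to be new is the construction of logarithmic coordinates around unknown, curved, intersecting hypersurfaces at constant average cost per point, and the resulting sharp bounds.

Section 2 defines the class of likelihoods and the scanner. Section 3 proves the guarantees and compares them with what other scanners can achieve. We conclude in Sec. 4.

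## 2 Model and analysis

### 2.1 Fine-tuned likelihoods

#### 2.1.1 Parameters, walls and widths

We rescale the model and nuisance parameters to $\theta\in\Theta=[0,1]^d$ and write $\chi^2=-2\ln\mathcal L$, up to a constant. The norm $|\cdot|$ is Euclidean, and $B(x,\rho)$ is a closed ball.

The model has functions $g_1,\dots,g_K$ whose zero sets we call *walls*. CMSSM examples, suitably normalised, are $m_{\tilde\tau_1}-m_\chi$, $\mu^2$, $m_A^2$ and $2m_\chi-m_h$. Each wall has a *width* $w_a\in(0,1]$, and is *narrow* if $w_a<1$. The faces of $\Theta$ are included as walls $\theta_i$ and $1-\theta_i$ of width 1. We set

$$w=\min_a w_a,\qquad \ell=1+\ln(1/w).$$

A *chamber* is a set of points sharing the signs of all the $g_a$, with zero counted as positive.

With $\varphi_w(t)=\operatorname{sgn}(t)\ln(1+|t|/w)$ and $v_a=\varphi_{w_a}(g_a)$, define the *tuning distance*

$$D(\theta,\theta')=\max\Big\{|\theta-\theta'|,\ \max_a|v_a(\theta)-v_a(\theta')|\Big\}.\tag{2.1}$$

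Two points are close in $D$ if their parameters are close and their distances to each wall agree in relative terms, down to the scale $w_a$.

#### 2.1.2 Assumptions and accuracy

We fix $\gamma\in(0,1/8]$, $L>0$ and $k\le d$, and assume the following.

- **(A1) Smoothness.** Each $g_a$ is $C^2$, with $|\nabla g_a|\le1$ and $\|\nabla^2g_a\|\le1/\gamma$.
- **(A2) Transversality.** At each $\theta$, the walls with $|g_a(\theta)|\le\gamma$ satisfy $|\sum_a\lambda_a\nabla g_a(\theta)|\ge\gamma|\lambda|$ for all $\lambda$. At most $k$ of these walls are narrow.
- **(A3) Likelihood.** Outside $\Theta$, and on any other unphysical chamber, $\chi^2=\infty$. Within each physical chamber, $|\chi^2(\theta)-\chi^2(\theta')|\le L\,D(\theta,\theta')$. A finite minimum $\chi^2_{\min}$ is attained.

The likelihood may be multimodal and may jump across walls.

The usual mechanisms satisfy (A3) with $L$ independent of $w$. Put $\xi=|g|/w$, so that $d\xi/d|v|=1+\xi$. The logarithmic derivative with respect to $v$ is then bounded by:

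- $3$, for a Breit–Wigner factor $1/(1+\xi^2)$;
- $1+\ln b_0$, for a co-annihilation factor $1+b_0e^{-\xi}$ with $b_0\ge1$;
- $|p|$, for a power $(|g|+w)^p$.

Products add these bounds, and sums of positive terms retain the largest. A relic density $\Omega$ built from such factors and smooth positive coefficients therefore has $\ln\Omega$ Lipschitz in $D$. The term $(\Omega-\Omega_0)^2/(\sigma^2+0.01\,\Omega^2)$ has a bounded derivative in $\ln\Omega$. This motivates (A3), but does not verify it for any particular code.

A *call* at $\theta$ returns $\chi^2(\theta)$ and the signs of the $g_a(\theta)$, both exactly. The scanner knows $\gamma$, $L$, $k$ and the widths, but not the functions $g_a$. Cost means the number of calls.

For $\Delta\ge0$ and $0<\eta\le1/2$, a scan is **$(\Delta,\eta)$-complete** if every $\theta$ with $\chi^2(\theta)\le\chi^2_{\min}+\Delta$ has an evaluated point $\theta'$ in its own chamber with $D(\theta,\theta')\le\eta$. The corresponding accuracy in $\chi^2$ is $\varepsilon=L\eta$.

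### 2.2 An evolutionary scanner that learns its encoding

#### 2.2.1 Main strategy

We cover $\Theta$ by balls $B(x,\rho)$ whose radius depends on $d$ and $\gamma$ but not on $w$. In each ball, the genes of a point are its logarithmic distances to the nearby walls, together with coordinates along them. Strips are not thin in these variables.

The difficulty is to turn a genome back into a point when the walls are unknown. Doing so from scratch takes of order $\ell$ calls. We show that a suitably chosen neighbour reduces this to a constant.

Below, $O(\cdot)$ hides constants that depend on $d$ and $\gamma$ but not on $\rho$. All statements hold for every $\rho$ below a threshold $\rho_*(d,\gamma)<\gamma$. Once $\rho$ is fixed, $C$ denotes constants depending only on $d$ and $\gamma$.

#### 2.2.2 Implementation

**• Initialisation.** Put $b=4\sqrt d\,\rho/\gamma$. A *frame* at $x$ is a set $S$ of walls, with unit vectors $n_a$ for $a\in S$, such that

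$$|g_a(x)|\le b,\quad n_a=\frac{\nabla g_a(x)}{|\nabla g_a(x)|}+O(\sqrt\rho)\quad(a\in S),\qquad |g_a(x)|>3\rho\quad(a\notin S).\tag{2.2}$$

**Lemma 1.** *A frame can be found with $C$ calls.*

*Proof.* Let $S$ contain the walls whose sign is not the same at all $2d$ points $x\pm be_i$. Such a wall passes within $b$ of $x$, so $|g_a(x)|\le b$.

If $|g_a(x)|\le3\rho$, then (A2) gives $|\partial_ig_a(x)|\ge\gamma/\sqrt d$ for some $i$. The linear term in $g_a(x\pm be_i)$ then has size at least $4\rho$, while the remainder is $O(\rho^2)$. The two signs differ, so $a\in S$.

For $a\in S$, let $\nu=\nabla g_a(x)/|\nabla g_a(x)|$. For $|z|\le1$,

$$g_a(x+\sqrt\rho\,z)=\sqrt\rho\,|\nabla g_a(x)|\,\big(\nu\cdot z+O(\sqrt\rho)\big).$$

Its sign equals that of $\nu\cdot z$ outside a slab of width $O(\sqrt\rho)$. Summing over the points $z\in\sqrt\rho\,\mathbb Z^d$ of the unit ball gives

$$\rho^{d/2}\sum_z z\,\operatorname{sgn}g_a(x+\sqrt\rho\,z)=\int_{|z|\le1}z\,\operatorname{sgn}(\nu\cdot z)\,dz+O(\sqrt\rho)=c_d\,\nu+O(\sqrt\rho),$$

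with $c_d>0$. Take $n_a$ to be this sum, normalised. ∎

By (A2), $S$ contains at most $k$ narrow walls, and the matrix with rows $n_a$ has smallest singular value at least $\gamma/2$. Add an orthonormal basis of their orthogonal complement. This gives a $d\times d$ matrix $A$ with rows $n_i$ and $\|A^{-1}\|\le2/\gamma$. We call the added indices *free* and give them width $w_i=1$.

**• Encoding.** For $a\in S$, choose $m_a$ with $n_a\cdot m_a=1$ and $|m_a|\le2\sqrt d/\gamma$. Until Sec. 3.2 one may take $m_a=n_a$. On $V=B(x,\sqrt\rho)$, define $y(\theta)\in\mathbb R^d$ by

$$g_a\big(\theta-y_a(\theta)m_a\big)=0\quad(a\in S),\qquad y_i(\theta)=n_i\cdot(\theta-x)\quad(i\text{ free}).$$

The *genome* of $\theta$ is the vector $\tau$ with entries $\tau_i=\varphi_{w_i}(y_i(\theta))$. We call a ball with its frame and encoding a *chart*.

**Lemma 2.**

*(i) For $\theta\in V$ and $a\in S$, there is a unique root $y_a(\theta)$ in the range $|s|\le4\sqrt\rho/\gamma$. In this range, $g_a(\theta-sm_a)\ge0$ if and only if $s\le y_a(\theta)$.*

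*(ii) On $V$ we have $|\nabla y_i|\le2$, and the map $\theta\mapsto\theta-A^{-1}y(\theta)$ has Lipschitz constant $q=O(\sqrt\rho)\le1/4$. In particular, $|\theta-\theta'|\le(4/\gamma)|y(\theta)-y(\theta')|$.*

*(iii) There is $\kappa=\kappa(d,\gamma)\ge1$ such that $|\theta-\theta'|\le\kappa\|\tau-\tau'\|_\infty$ on $V$, and on $B(x,2\rho)$,*

$$\kappa^{-1}\|\tau-\tau'\|_\infty\le D(\theta,\theta')\le\kappa\|\tau-\tau'\|_\infty.\tag{2.3}$$

*Proof.* All points involved lie within $O(\sqrt\rho)$ of $x$. There,

$$\nabla g_a=|\nabla g_a(x)|\big(n_a+O(\sqrt\rho)\big),\qquad m_a\cdot\nabla g_a\in[\gamma/2,2].\tag{2.4}$$

Since $|g_a(\theta)|\le b+\sqrt\rho<2\sqrt\rho$, part (i) follows, together with $|y_a|\le2|g_a|/\gamma$.

Implicit differentiation gives $\nabla y_a=\nabla g_a/(m_a\cdot\nabla g_a)$, evaluated at the root. This equals $n_a+O(\sqrt\rho)$. The Jacobian of $y$ is therefore $A+O(\sqrt\rho)$ on the convex set $V$, which proves (ii).

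For (iii), write $\delta f=f(\theta)-f(\theta')$. Since $|y_i|\le1$, we have $|\delta y_i|\le2|\delta\tau_i|$, and the first claim follows from (ii). Next, $g_a=u_ay_a$, where

$$u_a(\theta)=\int_0^1m_a\cdot\nabla g_a\big(\theta-t\,y_a(\theta)m_a\big)\,dt\in[\gamma/2,2],\qquad|\delta u_a|=O(|\theta-\theta'|).$$

Hence $v_a=F(u_a,\tau_a)$, with

$$F(u,\tau)=\operatorname{sgn}(\tau)\ln\big(1+u(e^{|\tau|}-1)\big).$$

The width has cancelled. The derivative $\partial_\tau F$ lies between $u$ and $1$, and $|\partial_uF|\le1/u$. Therefore

$$|\delta v_a|\le2|\delta\tau_a|+\tfrac2\gamma|\delta u_a|,\qquad\tfrac\gamma2|\delta\tau_a|\le|\delta v_a|+\tfrac2\gamma|\delta u_a|.$$

For free genes, $|\delta\tau_i|\le|\theta-\theta'|$. For $a\notin S$, we have $|g_a|>\rho$ on $B(x,2\rho)$, so $|\delta v_a|\le|\theta-\theta'|/\rho$. Combining these bounds with the first claim gives (2.3). ∎

**• Population.** An individual is a chart together with a *cell* $\prod_i[j_ir,(j_i+1)r)$ of its genome space, where the $j_i$ are integers. Let $r_0$ be the largest power of $1/2$ with $\kappa r_0\le\rho$, and put $Y=2(b+\rho)/\gamma$. On $B(x,\rho)$, every $|y_i|\le Y$.

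Generation 0 consists of all cells of side $r_0$ that meet the box $|\tau_i|\le\varphi_{w_i}(Y)$. Each later generation subdivides cells of the previous one. Throughout these cells, $|y_i|\le(Y+w_i)e^{r_0}-w_i\le2Y$. Only narrow walls give genes with a range of order $\ell$, so there are at most $Cr^{-d}\ell^k$ cells of side $r$.

**• Decoding.** To *decode* a cell is to find a point of $V$ whose genome lies in it. For a cell of side $r$ with centre $\tau^\circ$, let $y^\circ$ be the corresponding value of $y$, and put

$$\mu=\min_i\big(|y_i^\circ|+w_i\big)=\min_i w_ie^{|\tau_i^\circ|}\ \ge\ w.$$

**Lemma 3.** *There is a unique $\theta^\circ\in V$ with $y(\theta^\circ)=y^\circ$, and it lies within $\delta_0=12\sqrt d\,Y/\gamma=O(\rho)$ of $x$. Given a point known to be within $\delta$ of $\theta^\circ$, one can reach a point within $r\mu/10$ of $\theta^\circ$ using $C\ln(e+\delta/(r\mu))$ calls. This point decodes the cell.*

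*Proof.* The map $T(\theta)=\theta-A^{-1}(y(\theta)-y^\circ)$ is a $q$-contraction on $V$, and $|T(x)-x|\le\delta_0/2$. It maps $B(x,\delta_0)$ into itself, and its fixed point is $\theta^\circ$.

If $\delta>\delta_0$, restart from $x$ with $\delta=\delta_0$. Otherwise, suppose $|\theta-\theta^\circ|\le\delta$, so that $|y_a(\theta)-y_a^\circ|\le2\delta$. By Lemma 2(i), one call compares $y_a(\theta)$ with any number in this range. Bisection determines $y_a(\theta)$ to within $\gamma\delta/(8\sqrt d)$ in $\lceil\log_2(32\sqrt d/\gamma)\rceil$ calls. The free entries of $y(\theta)$ are known exactly.

We thus know $T(\theta)$ to within $\delta/4$. The resulting point lies within $q\delta+\delta/4\le\delta/2$ of $\theta^\circ$. Repeat until the error is at most $r\mu/10$.

At that stage $|y_i-y_i^\circ|\le r(|y_i^\circ|+w_i)/5$. Since $\varphi_w'(t)=1/(|t|+w)$, this gives $|\tau_i-\tau_i^\circ|\le r/4$. ∎

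**Lemma 4.** *All cells of side $r$ can be decoded with $Cr^{-d}\ell^k$ calls in total.*

*Proof.* In each chart, process the cells in decreasing order of $\sum_i|\tau_i^\circ|$. For a given cell, let $i$ attain the minimum that defines $\mu$. Consider the adjacent cell one step further from zero in gene $i$.

If this neighbour belongs to the grid, it has already been decoded, with error at most $3r\mu/10$. Its target differs from $y^\circ$ by $(e^r-1)\mu\le2r\mu$. By Lemma 2(ii), its decoded point lies within $9r\mu/\gamma$ of $\theta^\circ$. Lemma 3 then needs only $C$ calls.

Otherwise the cell is outermost in gene $i$. Then $\mu\ge(Y+w_i)e^{-r/2}\ge Y/2$, and starting from $x$ costs $C\ln(e/r)$ calls. Each gene takes at least $2r_0/r$ values, so such cells form a fraction at most $dr/r_0$ of the grid. Since $r\ln(e/r)\le1$, the average cost per cell is at most $C$. ∎

**• Selection and reproduction.** Decode and evaluate every individual of the current generation, and let $\hat\chi^2$ be the lowest value found so far. An individual of side $r$ survives if its point lies in $B(x,2\rho)$ and satisfies

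$$\chi^2\le\hat\chi^2+\Delta+L\kappa r.\tag{2.5}$$

Each survivor is replaced by its $2^d$ subcells, which are decoded starting from the parent's point. There is no crossover and no randomness.

**• Termination.** Stop after evaluating the first generation with $\kappa r\le\eta$. We call this the *selective* run. The *exhaustive* run instead evaluates all cells of that final size, using Lemma 4. The scanner alternates calls between the two runs and stops when either finishes.

## 3 Results and discussion

### 3.1 Best-fit points and confidence regions

Let $E(s)=\{\theta:\chi^2(\theta)\le\chi^2_{\min}+\Delta+Ls\}$. Let $\mathcal N(s)$ be the largest number of points of $E(s)$ with pairwise tuning distances greater than $s$, and put

$$\mathcal N_*=\max_{\eta\le s\le1}\mathcal N(s).$$

This counts the distinguishable models that fit the data well, regardless of the volume they occupy.

**Theorem 1.** *Under (A1)–(A3), the scanner is $(\Delta,\eta)$-complete and makes at most*

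$$C\,\min\Big\{\eta^{-d}\ell^k,\ \ \ell^k+\ell\,\ln(e/\eta)\,\mathcal N_*\Big\}\tag{3.1}$$

*calls. The constant $C$ depends only on $d$ and $\gamma$.*

*Proof.* Take $\theta\in\Theta$ and a chart with $\theta\in B(x,\rho)$. Let $\theta'$ decode the cell of side $r$ that contains the genome of $\theta$. By Lemma 2(iii), $|\theta-\theta'|\le\kappa r\le\rho$. So $\theta'\in B(x,2\rho)$ and $D(\theta,\theta')\le\kappa r$.

The two points share a chamber. Indeed, the genes have constant signs on a cell, and no wall outside $S$ meets $B(x,2\rho)$. The exhaustive run is therefore complete. Its final cell size is at least $\eta/C$, so Lemmas 1 and 4 give the first bound.

Now suppose $\chi^2(\theta)\le\chi^2_{\min}+\Delta$. By (A3),

$$\chi^2(\theta')\le\chi^2_{\min}+\Delta+L\kappa r\le\hat\chi^2+\Delta+L\kappa r.$$

By induction, the cell of $\theta$ survives every generation, so the selective run is complete too. Taking $\theta$ to be the best fit shows that $\hat\chi^2\le\chi^2_{\min}+L\kappa r$ in each generation. All survivors therefore lie in $E(s)$ with $s=2\kappa r$.

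A maximal $s$-separated subset of $E(s)$ provides a cover by at most $\mathcal N(s)$ balls of $D$-radius $s$. By (2.3), survivors from one chart in one such ball have genomes within $4\kappa^2r$ of each other. They occupy distinct cells, so there are at most $(4\kappa^2+2)^d$ of them. Each generation thus has at most $C\mathcal N(s)$ survivors. In every generation that reproduces, $\eta\le s\le1$.

For a child of side $r$, the parent's point lies within $2\kappa r$ of the child's $\theta^\circ$, by Lemma 2(iii). Since $\mu\ge w$, decoding the child costs $C\ell$ calls. Generation 0 costs $C\ell^k$ calls by Lemma 4, and there are at most $C\ln(e/\eta)$ generations. This gives the second bound. Alternating the runs at most doubles the smaller cost. ∎

Completeness controls all profile likelihoods at once. Let $\psi(\theta)$ be any set of parameters or observables that is $\lambda$-Lipschitz in $D$ within chambers. For the parameters themselves, $\lambda=1$. Define the exact and scanned regions

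$$R(t)=\{\psi(\theta):\chi^2(\theta)\le\chi^2_{\min}+t\},\qquad\hat R(t)=\{\psi(\theta):\theta\text{ evaluated},\ \chi^2(\theta)\le\hat\chi^2+t\}.$$

**Corollary.** *At termination, $\chi^2_{\min}\le\hat\chi^2\le\chi^2_{\min}+\varepsilon$. For every $0\le t\le\Delta$,*

$$\hat R(t-\varepsilon)\ \subseteq\ R(t)\ \subseteq\ \{\psi:\operatorname{dist}(\psi,\hat R(t+\varepsilon))\le\lambda\eta\}.\tag{3.2}$$

*Proof.* Completeness at the best fit gives the bound on $\hat\chi^2$, and this implies the left inclusion. If $\chi^2(\theta)\le\chi^2_{\min}+t$, its evaluated neighbour has $\chi^2\le\hat\chi^2+t+\varepsilon$, and its value of $\psi$ is within $\lambda\eta$ of $\psi(\theta)$. ∎

Provided (A3) holds for the possible data sets, the outer region in (3.2) covers the true value at least as often as the exact profile likelihood region. The threshold $t$ must still be calibrated, as for an exact calculation.

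### 3.2 Implications for supersymmetric scans

Both best-fit points reported in Ref. [3] lie close to a boundary of the physical region. The global one has $m_A^2/m_0^2\simeq0.009$, and the co-annihilation one has a stau–neutralino splitting of about 5%.

Beyond such a boundary a spectrum generator may simply fail, and return no signs. The worst-case bound survives this restriction.

**Theorem 2.** *Suppose that a call at a point with $\chi^2=\infty$ returns no other information. Under (A1)–(A3), a $(\Delta,\eta)$-complete scan can still be made with $C'\eta^{-d}\ell^k$ calls, where $C'$ depends only on $d$, $\gamma$ and $K$. If the physical region is a single chamber, the values of $\chi^2$ alone suffice.*

*Proof.* A call still decides membership of any given physical chamber. If there is only one, finiteness of $\chi^2$ decides it. We replace Lemmas 1 and 3 by versions that use membership only.

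*Frames.* Fix a physical point $\theta^*$, and reverse the signs of some $g_a$ so that all are non-negative on its chamber. Put $\rho_0=\rho_*$ and $\rho_{j+1}=\rho_j^3$. By (A2), at most $d$ of the values $g_a(\theta^*)$ are at most $\gamma$. Hence one of the $d+1$ intervals $(\rho_{j+1},\rho_j]$, $0\le j\le d$, contains none of them.

Take $\rho=\rho_{j+1}$, let $S=\{a:g_a(\theta^*)\le\rho\}$, and let $x$ be a centre of the cover within $\rho$ of $\theta^*$. Choose the $n_a$ from a fixed $\sqrt\rho$-net of the unit sphere, as close as possible to the true normals. Then (2.2) holds. For $a\notin S$ we have $g_a(\theta^*)>\rho^{1/3}$, so $g_a$ remains positive within $O(\sqrt\rho)$ of $x$.

The scanner tries every choice of chamber, scale, centre, set $S$ with at most $k$ narrow walls, and normals with $\|A^{-1}\|\le2/\gamma$. The number of choices depends only on $d$, $\gamma$ and $K$. For each, it performs the exhaustive run on the cells whose wall genes are non-negative. The neighbours used in Lemma 4 remain among these cells.

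The number of calls in a run is prescribed in advance, so a wrong choice costs no more than that prescribed number. It remains to decode correctly for the right choice.

*Decoding.* Choose $m_a$ and $m_0$, orthogonal to the free directions, with

$$n_a\cdot m_a=1,\qquad n_{a'}\cdot m_a=-1\ \ (a'\in S,\ a'\ne a),\qquad n_a\cdot m_0=1\qquad(a\in S).$$

Their norms are at most $2\sqrt d/\gamma$, so Lemma 2 applies.

Given $|\theta-\theta^\circ|\le\delta\le\delta_0$, move to $\tilde\theta=\theta+5\delta m_0$. Since $m_0\cdot\nabla y_a\ge1/2$,

$$y_a(\tilde\theta)\ge y_a^\circ-2\delta+\tfrac52\delta>0.$$

Thus $\tilde\theta$ is inside the chamber. Also $|\tilde\theta-\theta^\circ|\le\beta\delta$, with $\beta=1+10\sqrt d/\gamma$.

By (2.4), every $g_{a'}$ with $a'\in S$ and $a'\ne a$ increases along the ray $\tilde\theta-sm_a$, $s\ge0$. Membership along this ray therefore ends exactly at $s=y_a(\tilde\theta)$.

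Bisection on $[\max(0,y_a^\circ-2\beta\delta),\,y_a^\circ+2\beta\delta]$ finds $y_a(\tilde\theta)$ to within $\gamma\delta/(8\sqrt d)$ in $C$ calls. We then know $T(\tilde\theta)$ to within $\delta/4$. The new error is at most $q\beta\delta+\delta/4\le\delta/2$, because $q=O(\sqrt\rho)$.

Lemmas 3 and 4 now hold as before. The point that decodes the cell of $\theta^*$ has strictly positive wall genes, so it lies in the chamber of $\theta^*$. It is within tuning distance $\eta$ of $\theta^*$. ∎

### 3.3 Technical comparison with other scanners

#### 3.3.1 Dependence on priors and available information

We now bound the cost of any scanner, however adaptive or randomised. For this we use an easier task than completeness: to evaluate, with probability at least $2/3$, one point with $\chi^2\le\chi^2_{\min}+L\eta$.

**Theorem 3.** *Suppose a scanner performs this task within $N$ calls for all models satisfying (A1)–(A3) with $k$ narrow walls of width $w$.*

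*(a) Even if it is given the functions $g_a$,*

$$N\ge\tfrac23\,(4\eta)^{-d}\,\ln^k\!\Big(1+\frac1{2w}\Big).$$

*This remains true if the physical region is required to be a single chamber.*

*(b) If its calls return only $\chi^2$,*

$$N\ge\tfrac23\,(4\eta)^{-d}\,(6w)^{-k}.$$

*Proof.* Take narrow walls $g_a=\theta_a-c_a$ for $a\le k$, with $c_a\in[1/3,2/3]$. Together with the faces of $\Theta$, they satisfy (A1) and (A2). For a physical point $p$, define on the physical region

$$\chi_p^2(\theta)=\min\{0,\ L\,(D(\theta,p)-2\eta)\}.$$

This satisfies (A3) and vanishes outside $U_p=\{\theta:D(\theta,p)<2\eta\}$. Success requires a call in $U_p$.

Until that call, the run is identical to the *null run*, in which $\chi^2=0$ on the physical region. The first $N$ calls of the null run must therefore enter $U_p$ with probability at least $2/3$, for every $p$.

(a) Put $c_a=1/2$, and let the physical region be the chamber where all $g_a\ge0$. Let $p$ range over the points with

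$$p_i\in4\eta\mathbb Z\cap[0,1]\quad(i>k),\qquad v_a(p)\in4\eta\mathbb Z\cap\big[0,\ln(1+1/(2w))\big]\quad(a\le k).$$

There are at least $(4\eta)^{-d}\ln^k(1+1/(2w))$ such points, and the sets $U_p$ are disjoint. Summing the probabilities gives the claim.

(b) Let all of $\Theta$ be physical. Draw $p$ uniformly from $[1/3,2/3]^k\times[0,1]^{d-k}$, and put $c_a=p_a$. The null run does not depend on $p$.

A given point $\theta$ lies in $U_p$ only if $|\theta_a-p_a|<w(e^{2\eta}-1)\le4\eta w$ for $a\le k$, and $|\theta_i-p_i|<2\eta$ for $i>k$. This has probability at most $(24\eta w)^k(4\eta)^{d-k}=(4\eta)^d(6w)^k$. A union bound over the $N$ calls completes the proof. ∎

Part (b) covers GAs, differential evolution, nested sampling, annealing and likelihood emulators. It holds for every prior, encoding and population size chosen without knowledge of the narrow walls. It does not cover methods that also use the mass spectrum.

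The worst-case costs are thus as follows, for small $w$ and up to constants.

| Information available | Narrow walls | Cost |
|---|---|---|
| $\chi^2$ only | anywhere | at least $\eta^{-d}w^{-k}$ |
| $\chi^2$ only | bounding a single physical chamber | $\eta^{-d}\ln^k(1/w)$, optimal |
| $\chi^2$ and signs at physical points | anywhere | $\eta^{-d}\ln^k(1/w)$, optimal |
| $\chi^2$ and the functions $g_a$ | anywhere | $\eta^{-d}\ln^k(1/w)$, optimal |

Strips along the physical boundary can be found from the likelihood alone, because the boundary itself is visible. Interior funnels can be exponentially harder. Reporting a sign such as that of $2m_\chi-m_h$ removes the difference. This is consistent with the difficulty in mapping the funnel noted in Ref. [3], although a worst-case theorem cannot establish the cause of that observation.

#### 3.3.2 Speed and convergence

Theorem 3 concerns the hardest likelihoods. The selective run is also close to optimal on individual ones.

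**Theorem 4.** *Fix walls satisfying (A1) and (A2). Consider any scanner, possibly knowing these walls, that is $(\Delta,\eta)$-complete with probability at least $2/3$ for every likelihood satisfying (A3). On each likelihood that satisfies (A3) with constant $L/2$, its expected number of calls is at least $\mathcal N_*/C$.*

*Proof.* Take $s\in[\eta,1]$ and $p\in E(s)$. On the chamber of $p$, replace $\chi^2$ by

$$\tilde\chi^2(\theta)=\min\{\chi^2(\theta),\ \chi^2(p)-Ls+L\,D(\theta,p)\}.$$

This satisfies (A3). Since $\chi^2(\theta)\le\chi^2(p)+LD(\theta,p)/2$, it differs from $\chi^2$ only where $D(\theta,p)<2s$.

Its minimum is the smaller of $\chi^2_{\min}$ and $\tilde\chi^2(p)$, and $\tilde\chi^2(p)\le\chi^2_{\min}+\Delta$. So $p$ lies within $\Delta$ of the new minimum. The run on $\tilde\chi^2$ must therefore enter the ball $D(\cdot,p)<2s$ with probability at least $2/3$. The two runs agree until that happens, so the same holds for the run on $\chi^2$.

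Apply this to $\mathcal N(s)$ points of $E(s)$ with pairwise distances greater than $s$. Those within $2s$ of any one call have pairwise distances at most $4s$. By (2.3), each ball $B(x,\rho)$ of the cover contains at most $(4\kappa^2+1)^d$ of them. Each call thus serves at most $C$ of the points, and the expected number of calls is at least $\mathcal N(s)/C$. Maximise over $s$. ∎

Apart from its initial $C\ell^k$ calls, our scanner is therefore within a factor $C\ell\ln(e/\eta)$ of every such scanner, on each of these likelihoods.

## 4 Summary and conclusions

Ref. [3] showed empirically that an evolutionary search can find good fits that other scans miss. We have proved that, for likelihoods satisfying (A1)–(A3), an evolutionary search can find all of them to a prescribed resolution, and can tell when it has finished. Its cost is polylogarithmic in the width of the fine-tuned regions, with the optimal power. It matches, up to a constant, the worst-case cost of a scanner that knows where the walls are. No method guided by the likelihood alone can do this for interior walls.

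The result has clear limits. We have not run a CMSSM scan, and we do not improve on the value $\chi^2=9.26$ of Ref. [4]. The assumptions have not been verified for any spectrum code. They exclude numerical noise, as well as tangent or nearly coincident walls. The stopping rule needs valid values of $\gamma$, $L$ and the widths.

Our constants are also unoptimised and grow rapidly with $d$, particularly in Theorem 2. The advantage we prove is therefore one of scaling with $w$, and its size at the widths met in the CMSSM remains to be measured. Theorem 3 shows that an exponential dependence on $d$ is unavoidable for any guarantee on this class at fine resolution.
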